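# $p$-adic lattices are not Kähler groups: a proof by harmonic maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a direct proof of Klingler's theorem that $p$-adic lattices are not Kähler groups. It uses neither reduction modulo $p$, nor the Langlands correspondence, nor the projectivity of linear Kähler groups.

## 1. Results

**1.A.** By a *Kähler group* we mean the fundamental group of a connected compact Kähler manifold. Such a group is finitely presented, its first Betti number is even, and its subgroups of finite index are again Kähler. See [ABCKT] for background.

**1.B.** Let $G=\prod_{j\in I}\mathbf G_j(k_j)$, where $I$ is finite, each $k_j$ is a local field, and each $\mathbf G_j$ is a simple isotropic algebraic group over $k_j$. Put $\operatorname{rk}G=\sum_j\operatorname{rk}_{k_j}\mathbf G_j$. A lattice in $G$ is *irreducible* if there is no splitting of the factors into two non-empty families such that it meets both partial products in lattices.

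**Theorem 1.1** (Klingler [Kl]). *Let $\Gamma\subset G$ be an irreducible lattice, and assume that some $k_i$ is non-archimedean. Assume either that $\operatorname{rk}G=1$, or that $\operatorname{rk}G>1$ and $\operatorname{char}k_i=0$. Then $\Gamma$ is not a Kähler group.*

**Remark 1.2.** The rank one case is classical. The group $\Gamma$ is then infinite and acts with finite stabilizers on the Bruhat–Tits tree. If it is finitely generated, it acts cocompactly on a subtree, so it has a free subgroup of finite index [Se, II.2.6], of some rank $m\ge1$. A subgroup of index two in the latter has first Betti number $2m-1$. Hence $\Gamma$ is not Kähler.

**1.C.** Simpson [Si1] had excluded the lattices for which an archimedean factor is not of Hodge type. Klingler's proof in higher rank combines three results:

- Margulis' vanishing theorem for $H^1$.
- The projectivity of linear Kähler groups [CCE, Cl].
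- The integrality theorem of Esnault and Groechenig [EG]. This rests on Drinfeld's $\ell$-adic companions, hence on L. Lafforgue's proof of the Langlands correspondence for function fields.

We keep the first. We replace the other two by the following statement, which we prove directly.

**Theorem 1.3.** *Let $X$ be a connected compact Kähler manifold. Let $V$ be a finite-dimensional vector space over a non-archimedean local field $k$ of characteristic zero. If $\rho:\pi_1(X)\to\mathrm{SL}(V)$ is irreducible and has unbounded image, then $H^1(\pi_1(X),\operatorname{End}V)\neq0$.*

For projective $X$ this is a form of the theorem of [EG]. Our inputs are harmonic maps to buildings and resolution of singularities, both of which already underlie the projectivity theorem. The rest of the proof consists of a flow and a simplicial cup product.

**1.D.** Here is the idea. Away from an analytic subset, the harmonic map splits the local system locally into summands whose norms grow at rates $\operatorname{Re}\eta_i$, for holomorphic $1$-forms $\eta_i$. We try to deform $\rho$ by twisting each summand by its own character. The obstacle is that two local splittings differ by off-diagonal terms. These terms can be made small by a flow along which $\eta_i-\eta_j$ is nearly real.

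The forms $\eta_i$ come from the work of Katzarkov, Zuo and Eyssidieux [Ka, Zu, Ey]. The twisting is modelled on the spectral networks of Gaiotto, Moore and Neitzke on curves [GMN]; see [KNPS] for their relation with buildings and [Ku] for a non-archimedean version. Flows of this kind appear in [Si2]. Our condition $\Lambda\cap\mathbb R=0$ below plays the role of the generic phase in [GMN] and [SV].

**1.E.** The last step of the proof needs a non-zero integer to be non-zero in $k$. We do not address higher rank lattices in positive characteristic, a case also left open in [Kl].

## 2. Reminder on lattices and harmonic maps

**2.A.** We use two facts about lattices.

**Theorem 2.1** (Borel–Wang, Margulis). *Let $\Gamma\subset G$ be a finitely generated irreducible lattice, with $\operatorname{rk}G>1$ and $\operatorname{char}k_i=0$.*

*(a) The projection of $\Gamma$ is Zariski dense in $\mathbf G_i$* [Ma, II.4].

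*(b) For every algebraic representation $M$ of $\mathbf G_i$ over $k_i$ one has $H^1(\Gamma,M)=0$* [Ma, Theorem (3)(iii), p. 3].

**2.B.** From now until Section 3.D, let $X$ and $\rho$ be as in Theorem 1.3. Let $\mathcal V$ be the associated local system and $N=\dim_{\mathbb C}X$.

The building of $\mathrm{SL}(V)$ is the space of ultrametric norms of volume one on $V$. Since $\rho$ is irreducible, it fixes no point at infinity, so there is an equivariant harmonic map to this building [GS, §7], [KS, §2]. This map is Lipschitz and pluriharmonic [GS, Theorem 2.4 and §7]. Its singular set lies in a proper analytic subset ([Ey, Proposition 1.3.3]; see also [BBT, Proposition 6.28]). In terms of norms, these results say the following.

**Theorem 2.2** (Gromov–Schoen, Eyssidieux). *There are ultrametric norms $|\cdot|_x$ on the fibres $\mathcal V_x$ and a proper closed analytic subset $A\subset X$ such that:*

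*(a) the functions $\log|v|_x$, for non-zero flat local sections $v$, are uniformly locally Lipschitz;*

*(b) near each point of $X^0=X\setminus A$ there are a flat basis $(v_l)$ and pluriharmonic functions $f_l$ with $|\sum a_lv_l|_x=\max_l|a_l|e^{f_l(x)}$.*

We write $\|\cdot\|$ for the corresponding operator norms.

**2.C.** Up to order, the closed holomorphic forms $2\partial f_l$ do not depend on the basis. They are bounded by (a), so their symmetric functions extend holomorphically to $X$. They therefore define an analytic subset of $T^*X$ which is finite over $X$. Enlarge $A$ so that this subset is an unramified covering of $X^0$.

Denote its local branches by $\eta_1,\dots,\eta_r$, and their multiplicities by $n_1,\dots,n_r$. For $i\ne j$ the form $\eta_{ij}=\eta_i-\eta_j$ has no zero on $X^0$. Some $\eta_i$ is non-zero, since otherwise $\rho$ would preserve a norm.

A *chart* is an open subset of $X^0$ on which the branches are single-valued, together with a flat decomposition $\mathcal V=\bigoplus V_i$ of ranks $n_i$. Its projectors $P_i$ are required to satisfy
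$$|v|=\max_i|P_iv|,\qquad d\log|v|=\operatorname{Re}\eta_i\quad\text{for flat }v\in V_i\setminus\{0\}.$$
By (b), charts cover $X^0$. On an overlap of charts $a,b$ we number the branches in the same way. For a flat endomorphism $F$ with $P_i^aFP_j^b\neq0$, we then have
$$d\log\|P_i^aFP_j^b\|=\operatorname{Re}\eta_{ij}.\tag{1}$$

**2.D.** Let $Y^0\to X^0$ be the Galois covering, with finite group $W$, given by a component of the space of orderings of the branches. Take its closure in $(T^*X)^{\oplus r}$ and resolve equivariantly [BM]. This gives a compact complex manifold $\pi:Y\to X$ with an action of $W$, in which $D=Y\setminus Y^0$ is a normal crossing divisor. The $\eta_i$ become closed holomorphic forms on $Y$, permuted by $W$.

Fix a $W$-invariant hermitian metric on $T_Y(-\log D)$. It induces *complete* metrics on $Y^0$ and $X^0$. Vectors and forms are measured in these metrics, forms by their operator norm. Smooth forms on $Y$ are bounded. We need a classical inequality.

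**Lemma 2.3.** *If $S$ is holomorphic near $y\in Y$ and $S(y)=0$, then $|S|\le C|dS|$ near $y$, for some constant $C$.*

*Proof.* Assume $S\ne0$. Take coordinates centred at $y$ with $D\subset\{z_1\cdots z_N=0\}$, and resolve the divisor $\{Sz_1\cdots z_N=0\}$. Near a point above $y$, the functions $S$ and $z_l$ are units times monomials, and some coordinate $w$ divides $S$. For $\theta=w\,\partial/\partial w$, the function $\theta S/S$ is a unit and the $\theta z_l/z_l$ are holomorphic. Moreover
$$\theta S=\sum_l\frac{\theta z_l}{z_l}\,z_l\frac{\partial S}{\partial z_l}.$$
The vector fields $z_l\,\partial/\partial z_l$ are bounded, so the inequality holds near this point. The fibre above $y$ is compact, and the lemma follows. $\square$

## 3. Proof of Theorem 1.1

We prove Theorem 1.3 in Sections 3.A–3.D, and apply it to lattices in Section 3.E.

**3.A.** We first perturb the forms $\eta_i$ so that their periods become discrete.

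**Lemma 3.1.** *There are a lattice $\Lambda\subset\mathbb C$ with $\Lambda\cap\mathbb R=0$, a constant $C$, and smooth maps $\sigma_i:Y\to E=\mathbb C/\Lambda$, permuted by $W$ like the $\eta_i$, with the following properties. Put $\sigma_{ij}=\sigma_i-\sigma_j$.*

*(a) On $Y^0$, the Euclidean distance from $\sigma_{ij}$ to $0$ is at most $C|\eta_{ij}|$.*

*(b) On $Y^0$, one has $|d\sigma_{ij}-\eta_{ij}|\le\frac15|\eta_{ij}|$.*

*(c) If $\alpha$ is the area form of $E$, then $\pi_*\sum_i n_i[\sigma_i^*\alpha]\neq0$ in $H^2(X,\mathbb R)$.*

*Proof.* Cover $Y$ by a finite $W$-stable family of small balls $U_a$, convex for an invariant Riemannian metric on $Y$. Let $(\chi_a)$ be an equivariant partition of unity. Let $S_i^a$ be the primitive of $\eta_i$ which vanishes at the centre of $U_a$. By Lemma 2.3 we can choose the balls so that $|S_i^a-S_j^a|\le C_0|\eta_{ij}|$ on $U_a$. The constants $c^i_{ab}=S_i^a-S_i^b$ then satisfy
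$$|c^i_{ab}-c^j_{ab}|\le2C_0|\eta_{ij}|\quad\text{on }U_a\cap U_b.\tag{2}$$

The space $\Lambda_{\mathbb Q}=\mathbb Q\sqrt{-1}+\mathbb Q(1+\sqrt{-2})$ is dense in $\mathbb C$ and meets $\mathbb R$ only in $0$. Let $\varepsilon>0$. Send a basis of the $\mathbb Q$-span of the $c^i_{ab}$ to nearby points of $\Lambda_{\mathbb Q}$. This gives a $\mathbb Q$-linear map $\beta$ such that $|\beta(c)-c|\le\varepsilon|c|$ whenever $c$ is one of the numbers $c^i_{ab}$ or $c^i_{ab}-c^j_{ab}$. Let $\Lambda\subset\Lambda_{\mathbb Q}$ be a lattice containing all $\beta(c^i_{ab})$, and put
$$\sigma_i^a=S_i^a+\sum_b\chi_b\cdot\big(\beta(c^i_{ab})-c^i_{ab}\big)\quad\text{on }U_a.$$
Then $\sigma_i^a-\sigma_i^b=\beta(c^i_{ab})\in\Lambda$, so these functions define maps $\sigma_i$ to $E$. By (2), they satisfy (a), and also (b) if $\varepsilon$ is small.

Let $\omega$ be a Kähler form on $X$. As $\varepsilon\to0$,
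$$\int_Y\sum_i n_i\,\sigma_i^*\alpha\wedge\pi^*\omega^{N-1}\longrightarrow\int_Y\sum_i n_i\tfrac{\sqrt{-1}}2\,\eta_i\wedge\bar\eta_i\wedge\pi^*\omega^{N-1}>0.$$
This gives (c). $\square$

By equivariance, each local branch $\eta_i$ on $X^0$ comes with a map $\sigma_i$ to $E$. For a parameter $\kappa\ge1$, let $\operatorname{dist}$ be the distance on $E$ defined by the norm
$$|z|_\kappa=\tfrac12|\operatorname{Re}z|+\kappa|\operatorname{Im}z|,$$
and put $\ell_{ij}=\operatorname{dist}(\sigma_i,\sigma_j)$.

Let $Z\to X^0$ be the finite covering whose points $(x,i,j)$ are the ordered pairs of distinct branches at $x$. Put $L=8\kappa C$. Define a vector field $\xi$ on $Z$ by taking at $(x,i,j)$ the shortest vector such that
$$d\sigma_{ij}(\xi)=L|\eta_{ij}|.$$
On the complex line orthogonal to $\ker\eta_{ij}$, property (b) gives $|d\sigma_{ij}(v)|\ge\frac45|\eta_{ij}||v|$. Hence $\xi$ exists, is smooth, and has length at most $\frac54L$. In particular its flow is complete.

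By (b) again, $\operatorname{Re}\eta_{ij}(\xi)\ge\frac34L|\eta_{ij}|$. Along a flow line $\sigma_{ij}$ moves horizontally, so the derivative of the locally Lipschitz function $\ell_{ij}$ satisfies $|\dot\ell_{ij}|\le\frac12L|\eta_{ij}|$. Finally $\ell_{ij}\le\frac14L|\eta_{ij}|$ by (a). Thus, almost everywhere on each flow line,
$$\operatorname{Re}\eta_{ij}(\xi)\ge\ell_{ij}+|\dot\ell_{ij}|.\tag{3}$$

**3.B.** The next statement is the heart of the proof.

**Proposition 3.2.** *For every $\kappa\ge1$, every compact set $Q\subset X^0$ is covered by charts such that $\|P_i^aP_j^b\|\le e^{-\ell_{ij}}$ on all overlaps.*

*Proof.* For $\tau\in[0,1]$, let $Q_\tau$ be the open neighbourhood of $Q$ of radius $1+2L(1-\tau)$. It is relatively compact in $X^0$, by completeness.

Cover $\overline{Q_0}$ by finitely many charts. We have $\|P_i^aP_j^b\|\le1$. For $i\ne j$ the inequality is strict, because by (1) this function has no positive local maximum. After shrinking the charts slightly, we find $m>0$ such that the following holds for $\tau=0$:

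$(*_\tau)$ *$Q_\tau$ is covered by charts with $\|P_i^aP_j^b\|<e^{-m-\tau\ell_{ij}}$ for $i\ne j$.*

Fix $\delta>0$ with $1/\delta\in\mathbb N$ and $\delta\operatorname{diam}E\le m$. It suffices to show that $(*_\tau)$ implies $(*_{\tau+\delta})$ when $\tau+\delta\le1$.

*Step 1: the discrepancy between charts is a cocycle.* On $Q_\tau$, let $\mathcal I$ be the sheaf of flat endomorphisms $F$ such that
$$\|P_i^aFP_j^b\|<e^{-m-\tau\ell_{ij}}\quad\text{for all }i,j.$$
Define $\mathcal I'\subset\mathcal I$ in the same way, with $\tau+\delta$ in place of $\tau$. By the choice of $\delta$, we have $\|P_i^aP_j^b\|\le e^{-(\tau+\delta)\ell_{ij}}$ for all $i,j$. The triangle inequality for $\ell$ then shows that these definitions do not depend on the charts $a,b$. Together with $\delta\ell_{ij}\le m$, it also gives
$$\mathcal I\cdot\mathcal I\subset\mathcal I'.$$

By $(*_\tau)$ we have $P_i^aP_j^b\in\mathcal I$ for $i\ne j$, and hence $P_i^a-P_i^b\in\mathcal I$. So left and right multiplication by $P_i$ on $\mathcal I/\mathcal I'$ do not depend on the chart. The blocks $P_i(\mathcal I/\mathcal I')P_j$, for $i\ne j$, thus form a sheaf $\mathcal M$ on the part $Z_\tau$ of $Z$ above $Q_\tau$. For $i\neq j$,
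$$P_i^aP_j^c=\sum_lP_i^aP_l^bP_j^c=P_i^bP_j^c+P_i^aP_j^b\pmod{\mathcal I'}.$$
Therefore the $P_i^aP_j^b$ define a class $o\in H^1(Z_\tau,\mathcal M)$.

*Step 2: this class vanishes on $Z_{\tau+\delta}$.* Consider the flow $\Phi:Z_{\tau+\delta}\times[0,\delta]\to Z_\tau$ of $\xi$, and the projection $\mathrm{pr}$ to $Z_{\tau+\delta}$. In a chart $a$, a germ of $\mathcal M$ is represented by a flat endomorphism $F=P_i^aFP_j^a$. By (1) and (3), the three functions
$$\log\|F\|+\tau\ell_{ij},\qquad\log\|F\|+(\tau+\delta)\ell_{ij},\qquad\log\|F\|+(\tau+\delta-s)\ell_{ij}$$
are non-decreasing in the flow time $s\in[0,\delta]$.

The first two show that flat transport *backwards* along a flow line, within a chart, is well defined on $\mathcal M$. It does not depend on the chart, because the change of representative $F\mapsto P_i^bFP_j^b$ is flat. Now cut a flow line into finitely many arcs, each contained in a chart, and compose the transports. The same charts serve for nearby flow lines, so we obtain a morphism of sheaves
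$$T:\Phi^{-1}\mathcal M\to\mathrm{pr}^{-1}\mathcal M.$$

At $s=0$ it is the identity. At $s=\delta$ it is zero. Indeed, the third function starts there below $-m$, and neither backward transport nor a change of representative increases it. So the result lies in $\mathcal I'$.

The class $T(\Phi^*o)$ therefore restricts to $o|_{Z_{\tau+\delta}}$ at $s=0$ and to zero at $s=\delta$. These two restrictions agree, since $\mathrm{pr}^*$ is an isomorphism in sheaf cohomology [KaS, §2.7].

*Step 3: correcting the charts.* After refining the cover of $Q_{\tau+\delta}$, Step 2 gives sections $H_a$ of $\mathcal I$ such that
$$H_a-H_b=\sum_{i\ne j}P_i^aP_j^b\pmod{\mathcal I'}.$$
Since $\|H_a\|<1$, the flat endomorphism $1+H_a$ is an isometry at each point. Conjugating the $P_i^a$ by it gives a new chart, with projectors $\widetilde P_i^a=(1+H_a)P_i^a(1+H_a)^{-1}$. We have
$$(1+H_a)^{-1}(1+H_b)=1-H_a+H_b=\sum_lP_l^aP_l^b\pmod{\mathcal I'}.$$
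For $i\ne j$, multiplying the last sum by $P_i^a$ on the left and $P_j^b$ on the right gives zero. Hence
$$\|\widetilde P_i^a\widetilde P_j^b\|=\|P_i^a(1+H_a)^{-1}(1+H_b)P_j^b\|<e^{-m-(\tau+\delta)\ell_{ij}}.$$
This is $(*_{\tau+\delta})$. $\square$

**3.C.** We now construct an approximate cocycle. Fix a smooth triangulation of $X$ in general position, and let $K$ be its $2$-skeleton. Then $K$ meets $A$ transversally in finitely many points, all interior to triangles. Above these points $\pi$ has the local form $(z_1^h,z_2,\dots,z_N)$, since this holds over the complement of a subset of complex codimension at least two. By Lemma 3.1(c), there is an integral $2$-cycle $\gamma$ of $K$ such that
$$J:=\sum_in_i\deg\big(\sigma_i:\pi^{-1}(\gamma)\to E\big)\ne0.$$

Let $R$ be a large real number. As $\Lambda\cap\mathbb R=0$, we can choose $\kappa$ so that $|\lambda|_\kappa>2r(2R+1)$ for all non-zero $\lambda\in\Lambda$. Next choose a linear subdivision $K'$ of $K$ whose $1$-skeleton $Q$ avoids $A$. Take it so fine that:

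- along each edge, the integrals of $|\operatorname{Re}\eta_i|$ and the lengths of the paths $\sigma_i$ add up to at most $1$;
- for each triangle $t$, the components of $\pi^{-1}(t)$ are discs, and their images under each $\sigma_i$ have diameter at most $1$.

This is possible because, by the local form of $\pi$, short segments have short lifts in the compact manifold $Y$.

A quantity is called *bounded* if its norm is at most a constant independent of $R$ and of the simplex of $K'$ considered. We write $u\equiv u'$ if the norm of $u-u'$ is at most such a constant times $e^{-R}$. Over a simplex of $K$ we identify the fibres of $\mathcal V$; their norms are uniformly equivalent by Theorem 2.2(a). By the ultrametric inequality, *both notions are preserved by integral linear combinations, whatever the number of terms.*

Apply Proposition 3.2 to $Q$. At each vertex $x$ of $K'$ choose one of the resulting charts, and call its projectors $P_i(x)$. For every edge $xy$ we claim that
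$$\|P_i(x)P_j(y)\|_x\le e^{2-\operatorname{dist}(\sigma_i(x),\sigma_j(y))}.\tag{4}$$
To see this, put $\zeta=\sigma_j(y)$ and consider along the edge the norms
$$|v|'=\max_l|P_lv|\,e^{\operatorname{dist}(\sigma_l,\zeta)}.$$
By Proposition 3.2 and the triangle inequality, they do not depend on the chart. For flat $v\neq0$, both $\log|v|$ and $\log|v|'$ vary by at most $1$ along the edge. Hence
$$|P_j(y)v|'_x\le e\,|P_j(y)v|'_y=e\,|P_j(y)v|_y\le e^2|v|_x,$$
which gives (4).

For an edge or a triangle $t$ of $K'$, let $\Omega_t\subset E$ be the open $R$-neighbourhood of $\bigcup_i\sigma_i(\pi^{-1}t)$. By equivariance it is a union of $r$ connected sets of diameter at most $2R+1$. By the choice of $\kappa$, each component of $\Omega_t$ lies in an embedded ball. So we can choose a continuous section $s_t:\Omega_t\to\mathbb C$ of $\mathbb C\to E$.

For each vertex $x$, fix lifts $\lambda_i(x)\in\mathbb C$ of the points $\sigma_i(x)$. For $x\in t$ put
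$$\nu_i^t(x)=s_t(\sigma_i(x))-\lambda_i(x)\in\Lambda,\qquad B^t(x)=\sum_iP_i(x)\otimes\nu_i^t(x).$$
Define a $1$-cochain on $K'$, with values in $\operatorname{End}\mathcal V\otimes_{\mathbb Z}\Lambda\cong(\operatorname{End}\mathcal V)^2$, by
$$\Theta(xy)=B^{xy}(y)-B^{xy}(x).$$
All the $B^t(x)$ and $\Theta(xy)$ are bounded, since integers have absolute value at most $1$ in $k$.

Let $xy$ be an edge of a triangle $t$, and number the branches continuously along it. The function $s_t-s_{xy}$ is locally constant on $\Omega_{xy}$. Let $\mu_i\in\Lambda$ be its value on $\sigma_i(xy)$. If $\operatorname{dist}(\sigma_i(x),\sigma_j(y))<R$, then $\mu_i=\mu_j$. So (4) gives, for all $i,j$,
$$\mu_i=\mu_j\quad\text{or}\quad P_i(x)P_j(y)\equiv0.\tag{5}$$
It follows that
$$B^t(y)-B^t(x)-\Theta(xy)=\sum_{i,j}P_i(x)P_j(y)\otimes(\mu_j-\mu_i)\equiv0.\tag{6}$$
In particular $d\Theta\equiv0$.

**3.D.** We compute the cup square of $\Theta$. Let $\wedge$ be the determinant on the oriented lattice $\Lambda\cong\mathbb Z^2$. The pairing $\langle F\otimes\nu,F'\otimes\nu'\rangle=\operatorname{tr}(FF')\,\nu\wedge\nu'$ is alternating, so
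$$\langle b-a,c-b\rangle=\langle a,b\rangle+\langle b,c\rangle+\langle c,a\rangle.\tag{7}$$
Write $\gamma=\sum_tm_t\,t$, where $t=xyz$ runs over the triangles of $K'$, and put
$$q=\sum_tm_t\,\langle\Theta(xy),\Theta(yz)\rangle\in k.$$

**Lemma 3.3.** *One has $q\equiv2J/|W|$.*

*Proof.* By (6) and (7),
$$q\equiv\sum_tm_t\sum_{xy\subset\partial t}\ \sum_{i,j}\operatorname{tr}\big(P_i(x)P_j(y)\big)\,\nu_i^t(x)\wedge\nu_j^t(y).$$
On an edge $xy$, write $\operatorname{tr}(P_i(x)P_j(y))=n_i\delta_{ij}+g_{ij}$. Every row and every column of $(g_{ij})$ has sum zero. By (5), $g_{ij}\equiv0$ unless $\mu_i=\mu_j$. Since $\nu_i^t=\nu_i^{xy}+\mu_i$ at both ends of the edge,
$$\sum_{i,j}g_{ij}\big(\nu_i^t(x)\wedge\nu_j^t(y)-\nu_i^{xy}(x)\wedge\nu_j^{xy}(y)\big)\equiv\sum_{i,j}g_{ij}\big(\mu_j\wedge\nu_j^{xy}(y)+\nu_i^{xy}(x)\wedge\mu_i\big)=0.$$
So, up to $\equiv$, the contribution of $(g_{ij})$ depends only on the oriented edge, and changes sign with its orientation. These contributions cancel because $\gamma$ is a cycle. We are left with
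$$q\equiv\sum_tm_t\sum_{xy\subset\partial t}\sum_in_i\,\nu_i^t(x)\wedge\nu_i^t(y).\tag{8}$$

To evaluate this integer, deform $\sigma_i$ on $\pi^{-1}(K)$ as follows. Subtract a piecewise smooth $\mathbb C$-valued function equal to $\lambda_i$ at the vertices, and then straighten the images of the edges. The degree does not change. The boundary of each disc above $t$ now lifts to a polygon in $\mathbb C$ with vertices $\nu_i^t(x)$. When $E$ is given area one, the signed area of this polygon is half the sum of $\nu_i^t(x)\wedge\nu_i^t(y)$ over its sides. Each edge of $K'$ has $|W|$ lifts to $Y$. Hence $|W|$ times the right side of (8) equals $2J$. $\square$

*Proof of Theorem 1.3.* Suppose that $H^1(\pi_1(X),\operatorname{End}V)=0$, that is, $H^1(K,\operatorname{End}\mathcal V)=0$.

Summing $\Theta$ along the edges of $K$ gives a bounded cochain $\Theta_0$ on $K$ with $d\Theta_0\equiv0$. The cochain complex of $K$ is finite-dimensional, independent of $R$, and exact in degree one. Hence $\Theta_0\equiv dF$ for a bounded $0$-cochain $F$.

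Extend $F$ to each vertex $x$ of $K'$ by summing $\Theta$ along an edge path from a vertex of $K$, inside the smallest simplex of $K$ containing $x$. The extension is bounded. Since $d\Theta\equiv0$, the sum of $\Theta$ around any edge loop in a triangle of $K$ is $\equiv0$. Therefore $\Theta\equiv dF$ on $K'$. By (7),
$$q\equiv\sum_tm_t\sum_{xy\subset\partial t}\langle F(x),F(y)\rangle=0.$$
Lemma 3.3 now shows that the fixed non-zero rational number $2J/|W|$ has absolute value $O(e^{-R})$ in $k$ as $R\to\infty$. This is impossible in characteristic zero. $\square$

**3.E.** It remains to deduce Theorem 1.1. By Remark 1.2 we may assume that $\operatorname{rk}G>1$, and that $k=k_i$ is non-archimedean of characteristic zero. Suppose that $\Gamma$ is Kähler. Let $V$ be the Lie algebra of $\mathbf G_i$ over $k$, and let $\rho:\Gamma\to\mathrm{SL}(V)$ be the adjoint action. It is irreducible by Theorem 2.1(a), since $\mathbf G_i$ is simple.

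It is also unbounded. Otherwise the projection of $\Gamma$ would lie in a compact subgroup $H$ of $\mathbf G_i(k)$. The quotient $\mathbf G_i(k)/H$ would inherit a finite invariant measure from $G/\Gamma$, so $\mathbf G_i(k)$ would be compact, whereas $\mathbf G_i$ is isotropic.

Theorem 1.3 gives $H^1(\Gamma,\operatorname{End}V)\ne0$, which contradicts Theorem 2.1(b). $\square$
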